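\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathcal{P}}

\title{Short proofs of the matching and intersection theorems for\\
non-trivial $r$-partite $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large $n$, Frankl and Nie determined the maximum size of an $r$-partite $r$-graph with parts of size $n$ whose matching number is at most $s$ and whose transversal number exceeds $s$. They also determined the maximum size of a non-trivial $t$-intersecting one. Their proofs rest on the sunflower lemma and on shifting.

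We prove both theorems by direct counting, with neither of these tools and with no induction. The matching theorem is obtained for all $n\ge r^2(r+s)$, so a conjecture of Lu and Ma holds in a range linear in $s$. We also give short proofs of the remaining results of Frankl and Nie, which concern parts of nearly equal size and the cases $t=1$ and $t=r-2$.
\end{abstract}

\section{Introduction}

Let $r\ge3$, and let $X_1,\dots,X_r$ be disjoint sets of sizes $n_1\ge\dots\ge n_r\ge2$, called \emph{parts}. An \emph{edge} is an element of $X_1\times\dots\times X_r$, regarded also as a set of $r$ vertices. An \emph{$r$-partite $r$-graph} is a family $\F$ of edges, and we call these edges its \emph{members}. A set of vertices is \emph{legal} if it has at most one vertex in each part. We write $\nu(\F)$ for the largest number of pairwise disjoint members, and $\tau(\F)$ for the smallest size of a \emph{transversal}, a set of vertices meeting all members. The family of members that avoid a set $S$ is denoted by $\F-S$.

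Frankl~\cite{F12} showed that $\nu(\F)\le s$ implies $|\F|\le sn_1\cdots n_{r-1}$. For $s\le n_r$ equality holds for the edges through $s$ fixed vertices of $X_r$. In the spirit of Hilton and Milner~\cite{HM}, one asks what happens when transversals of size $s$ are forbidden.

\begin{defn}
For $1\le s<n_r$, let $m_0(s,n_1,\dots,n_r)$ be the largest size of a family $\F$ with $\nu(\F)\le s<\tau(\F)$. We abbreviate it to $m_0(s,n;r)$ when all parts have size $n$.
\end{defn}

\begin{conj}[Lu and Ma~\cite{LM}]\label{conj}
If $r\ge4$ and $n$ is sufficiently large, then for all $s<n$,
\begin{equation}\label{eq:LM}
m_0(s,n;r)=sn^{r-1}-(n-1)^{r-1}+n-s.
\end{equation}
\end{conj}

Lu and Ma proved \eqref{eq:LM} for $r=3$ and $n>\max\{s,162\}$. Frankl and Nie~\cite{FN} proved it for all $r$ and $s$ once $n$ exceeds an unspecified threshold, which depends on the Erd\H{o}s--Rado sunflower bound $r!(rs)^r$. We prove their theorem in the following explicit form. The range $s<n<r^2(r+s)$ of the conjecture is not settled here, except for $s=1$.

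\begin{thm}[Proof is in Section~\ref{sec:matching}]\label{thm:matching}
Formula \eqref{eq:LM} holds whenever $r\ge3$, $s\ge1$ and $n\ge r^2(r+s)$.
\end{thm}

The same argument gives their version for parts of nearly equal size, stated below as Theorem~\ref{thm:unequal}.

A family is \emph{$t$-intersecting} if any two members share at least $t$ vertices. Such a family is \emph{non-trivial} if no $t$-set lies in all members. For $t=1$ we simply say \emph{intersecting}.

\begin{defn}
For $1\le t\le r-2$, let $\iota_0(t,n_1,\dots,n_r)$ be the largest size of a non-trivial $t$-intersecting family. We abbreviate it to $\iota_0(t,n;r)$ when all parts have size $n$.
\end{defn}

\begin{example}\label{ex}
For an edge $C$, a $t$-set $T\subset C$ and a legal $(t+2)$-set $U$, define the families of edges
\begin{align*}
\B(C)&=\{E:|E\cap C|\ge r-1\},\\
\W(T,C)&=\{E:T\subset E,\ |E\cap C|\ge t+1\}\cup\B(C),\\
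\K(U)&=\{E:|E\cap U|\ge t+1\}.
\end{align*}
Clearly $\K(U)$ is $t$-intersecting. So is $\W(T,C)$: of two members, either both contain $T$, or one has $r-1$ vertices in $C$ and the other has at least $t+1$. Both families contain a \emph{ball} $\B(C)$, where for $\K(U)$ we take any $C\supseteq U$. Hence both are non-trivial, and \emph{in both, every vertex lies in some member}. When $r=t+2$ both are balls. If all parts have size $n$, then
\[
|\W(T,C)|=n^{r-t}-(n-1)^{r-t}+t(n-1),\qquad |\K(U)|=(t+2)n^{r-t-1}-(t+1)n^{r-t-2}.
\]
\end{example}

The other large-$n$ theorem of~\cite{FN} says that one of these two families is optimal.

\begin{thm}[Proof is in Section~\ref{sec:heavy}]\label{thm:t}
If $1\le t\le r-2$ and $n\ge(r-t)^2\binom rt$, then
\[
\iota_0(t,n;r)=\max\{n^{r-t}-(n-1)^{r-t}+t(n-1),\ (t+2)n^{r-t-1}-(t+1)n^{r-t-2}\}.
\]
\end{thm}

For large $n$ the first term is the larger one when $r\ge2t+3$, and the second is at least as large when $r\le2t+2$. (The remark in~\cite{FN} places $r=2t+2$ on the other side.) Here the gain is in the proof only. For $t\ge2$ and $n$ above a polynomial threshold, the formula also follows from the work of Yao, Lv and Wang~\cite{YLW} on signed sets. Hou and Hu~\cite{HH} determined $\iota_0(t,n;r)$ for all $n$, using shifting and a theorem of Bey and Engel. Yao, Cao and Wang~\cite{YCW} treated large parts of arbitrary sizes.

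Both theorems come from Lemma~\ref{lem:heavy}, which places every large non-trivial $t$-intersecting family inside some $\W(T,C)$ or $\K(U)$. For the matching problem we delete $s-1$ vertices and apply the lemma to what is left. The ingredients are classical, and we credit them where they are used. Two choices keep the proof short. First, we do not build a base for $\F$ or classify its $t$-covers; we only find $r-t$ sets of high degree. Second, we enlarge the remaining family on the \emph{original} vertex set, so that it already contains an edge through each deleted vertex. This gives the exact term $-s$ in \eqref{eq:LM}, and replaces the induction on $s$ in~\cite{FN} together with its case analysis over part sizes.

For completeness we also reprove the results of~\cite{FN} that hold for parts of any size. They are not used for the theorems above. The first is also a case of a theorem of Borg~\cite{Borg}, and the second gives $m_0(1,n_1,n_2,n_3)=n_1+n_2+n_3-2$ when $r=3$.

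\begin{thm}[Proof is in Section~\ref{sec:lines}]\label{thm:one}
For all $r\ge3$ and $n\ge2$, we have $m_0(1,n;r)=n^{r-1}-(n-1)^{r-1}+n-1$.
\end{thm}

\begin{thm}[Proof is in Section~\ref{sec:ball}]\label{thm:ball}
For all $r\ge3$ and $n_1\ge\dots\ge n_r\ge2$, we have $\iota_0(r-2,n_1,\dots,n_r)=n_1+\dots+n_r-r+1$.
\end{thm}

\section{Heavy sets}\label{sec:heavy}

The idea that a large $t$-intersecting family is governed by a few $(t+1)$-sets goes back to Frankl~\cite{F78}. The closest earlier argument for the present setting is that of Yao, Lv and Wang~\cite{YLW}, where the two cases below appear for the $t$-covers of a maximal family. In this section we use a degree condition instead, and prove Theorem~\ref{thm:t}.

\begin{lem}\label{lem:heavy}
Let $1\le t\le r-2$, $q=r-t$ and $N=\binom rt$, and suppose that no part has more than $n$ vertices. If $\F$ is non-trivial $t$-intersecting and
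\begin{equation}\label{eq:large}
|\F|>(q-1)n^{q-1}+q(q-1)Nn^{q-2},
\end{equation}
then $\F$ is contained in some $\K(U)$ or some $\W(T,C)$.
\end{lem}

\begin{proof}
A \emph{$t$-cover} is a legal set sharing at least $t$ vertices with every member of $\F$. In particular, members are $t$-covers. We use the following observation repeatedly.
\begin{itemize}
\item[$(*)$] If $A$ is legal, $B$ is a $t$-cover and $|A\cap B|<t$, then every member containing $A$ contains one of the at most $r-|A|$ vertices that $B$ has in the parts missed by $A$.
\end{itemize}
Indeed, such a member contains a vertex of $B\setminus A$, and this vertex cannot lie in a part that meets $A$.

Call a $(t+1)$-set \emph{heavy} if it lies in more than $(q-1)n^{q-2}$ members. A $(t+2)$-set lies in at most $n^{q-2}$ edges, so by $(*)$ a heavy set shares at least $t$ vertices with every $t$-cover. Thus heavy sets are $t$-covers, and therefore any two of them share at least $t$ vertices.

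There are at least $q$ heavy sets. To see this, fix one member. Every member contains one of its $N$ subsets $A$ of size $t$, and by non-triviality each such $A$ satisfies $|A\cap B|<t$ for some member $B$. So $(*)$ gives at most $qN$ sets of size $t+1$ such that every member contains one of them. Each lies in at most $n^{q-1}$ members, and by \eqref{eq:large} at least $q$ of them are heavy.

Since $q\ge2$, we can pick two distinct heavy sets $T\cup\{a\}$ and $T\cup\{b\}$, with $|T|=t$. Note that
\begin{itemize}
\item[$(**)$] if $T\cup\{y\}$ is heavy, then every $t$-cover not containing $T$ contains $y$ and misses exactly one vertex of $T$.
\end{itemize}

\noindent\textbf{Case 1: some heavy set does not contain $T$.} Put $U=T\cup\{a,b\}$. By $(**)$ this heavy set is $U\setminus\{c\}$ for some $c\in T$. Any two vertices of $U$ lie together in one of the heavy sets $U\setminus\{a\}$, $U\setminus\{b\}$, $U\setminus\{c\}$. So $U$ is legal, and no member misses two vertices of $U$. Hence $\F\subseteq\K(U)$.

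\medskip
\noindent\textbf{Case 2: all heavy sets contain $T$.} Take $q$ of them, $T\cup\{y_1\},\dots,T\cup\{y_q\}$, and a member $B\not\supseteq T$. By $(**)$, $B$ contains all the $y_i$. They are therefore the vertices of $B$ in the $q$ parts missed by $T$, and $C=T\cup\{y_1,\dots,y_q\}$ is an edge. A member containing $T$ contains some $y_i$ by $(*)$, and every other member lies in $\B(C)$ by $(**)$. Hence $\F\subseteq\W(T,C)$.
\end{proof}

Since $N>q$, for $n\ge q^2N$ we have
\begin{equation}\label{eq:threshold}
n^q-(n-1)^q\ge qn^{q-1}-\binom q2n^{q-2}>(q-1)n^{q-1}+q(q-1)Nn^{q-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:t}]
Example~\ref{ex} gives the lower bound. A largest family therefore has at least $n^q-(n-1)^q$ members. By \eqref{eq:threshold} and Lemma~\ref{lem:heavy}, it is contained in one of the families of that example.
\end{proof}

\section{Matching problem for $n$ sufficiently large}\label{sec:matching}

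This section proves Theorem~\ref{thm:matching}, and $t=1$ throughout. Deleting vertices that lower the matching number is a device of Erd\H{o}s~\cite{E65} and of Bollob\'as, Daykin and Erd\H{o}s~\cite{BDE}. Lu and Ma~\cite{LM} used it for $r=3$ and $n\ge12s$. We delete all such vertices at once.

\begin{lem}\label{lem:delete}
Suppose that no part has more than $n$ vertices and that no vertex lies in more than $D$ edges, where $D\ge r^2(s+2)n^{r-2}$. If $\nu(\F)\le s<\tau(\F)$ and $|\F|>(s-1)D$, then $\F-S$ is non-trivial intersecting for some set $S$ of $s-1$ vertices.
\end{lem}

\begin{proof}
Let $S$ be a largest set with $|S|+\nu(\F-S)\le s$; the empty set satisfies this inequality. Put $\G=\F-S$ and $k=s-|S|$. Then $\nu(\G)\le k<\tau(\G)$. In particular $\G$ is not empty, so $k\ge1$. We must show that $k=1$.

By the choice of $S$, each vertex $v\notin S$ is avoided by some $k$ disjoint members of $\G$. Their $rk$ vertices form a transversal of $\G$, so $v$ lies in at most $rkn^{r-2}$ members of $\G$. Summing over one such transversal gives $|\G|\le r^2k^2n^{r-2}$. If $k\ge2$, then $k^2\le(k-1)(k+2)\le(k-1)(s+2)$, and so
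\[
|\F|\le(s-k)D+|\G|\le(s-k)D+(k-1)D=(s-1)D,
\]
a contradiction.
\end{proof}

The lower bounds come from the following construction of~\cite{LM,FN}.

\begin{example}\label{ex:matching}
Let $n_r>s$, and let $\cH$ be an intersecting family containing a ball $\B(C)$. Choose $S\subset X_r\setminus C$ with $|S|=s-1$, and add to $\cH$ all edges meeting $S$. The resulting family has $\nu\le s$. It also has $\tau>s$. Indeed, a transversal of size at most $s$ contains no whole part, so it must contain $S$, and it is a subset of $S\cup\{z\}$ for some vertex $z$. But this set is avoided either by $C$, or by an edge obtained from $C$ by replacing $z$ with another vertex outside $S$.

Take $\cH=\W(\{x\},C)$ with $x\in X_r$. Each vertex of $S$ lies in exactly one member of $\cH$, so with $P=n_1\cdots n_{r-1}$ the family has size
\begin{equation}\label{eq:size}
|\cH|+(s-1)(P-1)=sP-\prod_{\ell=1}^{r-1}(n_\ell-1)+n_r-s.
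\end{equation}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Let $\F$ be a largest family with $\nu(\F)\le s<\tau(\F)$. By Example~\ref{ex:matching}, $|\F|$ is at least the right side of \eqref{eq:LM}. Lemma~\ref{lem:delete}, with $D=n^{r-1}$, gives an $(s-1)$-set $S$ such that $\G=\F-S$ is non-trivial intersecting. Moreover,
\[
|\G|\ge|\F|-(s-1)n^{r-1}\ge n^{r-1}-(n-1)^{r-1}.
\]
As $n\ge r(r-1)^2$, inequality \eqref{eq:threshold} lets us apply Lemma~\ref{lem:heavy} to $\G$ in the original product. Thus $\G\subseteq\cH$, where $\cH$ is some $\W(T,C)$ or $\K(U)$. For $r\le4$ these two families have the same size. For $r\ge5$ the second is impossible, since $|\K(U)|\le3n^{r-2}\le(r-2)n^{r-2}<|\G|$. Hence $|\cH|=n^{r-1}-(n-1)^{r-1}+n-1$.

Every member of $\F$ outside $\cH$ meets $S$, and each vertex of $S$ lies in at least one member of $\cH$. Therefore
\[
|\F|\le|\cH|+(s-1)(n^{r-1}-1)=sn^{r-1}-(n-1)^{r-1}+n-s.\qedhere
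\]
\end{proof}

Neither lemma requires equal parts, so we also recover the more general statement of~\cite{FN}.

\begin{thm}\label{thm:unequal}
Let $r\ge3$ and $s\ge1$. Suppose that $n_r$ is sufficiently large in terms of $r$ and $s$, and that $n_1\le(1+r^{-2})n_r$. If $r\ne4$, then $m_0(s,n_1,\dots,n_r)$ equals \eqref{eq:size}. If $r=4$, it equals the larger of \eqref{eq:size} and
\begin{equation}\label{eq:four}
n_1\bigl(sn_2n_3-(n_2-1)(n_3-1)+n_4-s\bigr).
\end{equation}
\end{thm}

\begin{proof}
Example~\ref{ex:matching} attains \eqref{eq:size}. For $r=4$ it also attains \eqref{eq:four}, with $\cH=\K(U)$ and $U\cap X_1=\emptyset$, since then $|\cH|=n_1(n_2+n_3+n_4-2)$ and each vertex of $S$ lies in exactly $n_1$ members of $\cH$.

Let $\F$ be a largest family, and put $a_\ell=n_\ell-1$. Lemma~\ref{lem:delete}, with $n=n_1$ and $D=P$, gives $S$ and $\G=\F-S$ as before, and
\[
|\G|\ge P-a_1\cdots a_{r-1}\ge(r-1)a_r^{r-2}.
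\]
Since $(1+r^{-2})^{r-2}<\frac{r-1}{r-2}$, the family $\G$ satisfies \eqref{eq:large} with $n=n_1$ when $n_r$ is large. So again $\G\subseteq\cH$, where $\cH$ is some $\W(T,C)$ or $\K(U)$. The two types coincide for $r=3$, and the second is too small for $r\ge5$, as before.

\medskip
\noindent\textbf{Case 1: $\cH=\W(\{x\},C)$ with $x\in X_i$.} Sorting the members by the set $J$ of coordinates in which they differ from $C$ gives
\[
|\cH|=1+\sum_{\ell=1}^ra_\ell+\sum_{\substack{J\subseteq[r]\setminus\{i\}\\2\le|J|\le r-2}}\ \prod_{\ell\in J}a_\ell .
\]
This is largest for $i=r$. Thus $|\F|\le|\cH|+(s-1)(P-1)$ is at most \eqref{eq:size}.

\medskip
\noindent\textbf{Case 2: $r=4$ and $\cH=\K(U)$ with $U\cap X_j=\emptyset$.} Let $\sigma=n_1+\dots+n_4$, so that $|\cH|=n_j(\sigma-n_j-2)$. A vertex of $X_j$ lies in $\sigma-n_j-2\ge n_j$ members of $\cH$, and any other vertex also lies in at least $n_j$. Hence
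\[
|\F|\le|\cH|+(s-1)(P-n_j)=(s-1)P+n_j(\sigma-s-1-n_j).
\]
For $j=1$ this is \eqref{eq:four}. For $j\ne1$ it falls short of \eqref{eq:four} by $(n_1-n_j)(\sigma-s-1-n_1-n_j)\ge0$.
\end{proof}

\section{Compressing lines}\label{sec:lines}

This section proves Theorem~\ref{thm:one}. We use a monotone variant of the shifting of Frankl and F\"uredi~\cite{FF}, applied once in each coordinate. That a shifted extremal family exists was shown by Kwan, Sudakov and Vieira~\cite{KSV}, and the closing count is the one in~\cite{FN}. The only result we quote is the Erd\H{o}s--Ko--Rado Theorem~\cite{EKR}: for $1\le i\le r/2$, an intersecting family of $i$-subsets of $[r]$ has at most $\binom{r-1}{i-1}$ members.

Identify the edges with the words in $[n]^r$. A \emph{line in direction $\ell$} is a set of $n$ words that agree outside coordinate $\ell$. Direction $\ell$ is \emph{doubled} in $\F$ if some such line contains two members.

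\begin{lem}\label{lem:doubled}
In some largest non-trivial intersecting family, the directions $1,\dots,r-1$ are all doubled.
\end{lem}

\begin{proof}
Take a largest family $\F$. If at most one direction is not doubled, we permute the coordinates. So suppose that directions $1$ and $2$, say, are not doubled. Members that share their last $r-2$ vertices, forming a set $Y$, then differ in both of the first two coordinates. If there were three of them, every member would have to meet $Y$. By maximality all edges containing $Y$ would be members, and direction $1$ would be doubled. Hence $|\F|\le2n^{r-2}\le|\K(U)|$, and we may use $\K(U)$, in which every direction is doubled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The lower bound is given by $\W=\W(\{x\},(1,\dots,1))$. Take $\F$ as in Lemma~\ref{lem:doubled}. Let $\Phi_\ell$ act on each line in direction $\ell$ as follows: an empty line stays empty, a lone member has its $\ell$-th coordinate changed to $1$, and a line with two or more members is filled. This operation preserves inclusion and does not decrease size. It also preserves the intersecting property. Indeed, if two new members are disjoint, then one of their lines held at least two old members and the other held at least one, and among these there is a disjoint pair.

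After $\Phi_\ell$, the layers $L_j\subseteq[n]^{r-1}$ obtained by fixing coordinate $\ell$ to be $j$ satisfy $L_1\supseteq L_2=\dots=L_n$. Every other $\Phi_m$ acts on the layers separately, so it keeps these relations. Apply $\Phi_1,\dots,\Phi_r$ to $\F$ in this order. The result consists of all words $E$ for which $\{\ell:E_\ell=1\}$ lies in a certain family $\P\subseteq2^{[r]}$, and $\P$ is closed under taking supersets. No two complementary sets belong to $\P$, since they would give disjoint words in $\{1,2\}^r$. Hence $\P$ is intersecting.

For each $\ell$, the family $\F$ has two members whose last disagreement is in coordinate $\ell$. This holds for $\ell<r$ because $\ell$ is doubled, and for $\ell=r$ by non-triviality. The operations turn this pair alone into the full line through $(1,\dots,1)$ in direction $\ell$. Since they preserve inclusion, $[r]\setminus\{\ell\}\in\P$. Thus $\P$ has no set of size $0$ or $1$.

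Let $p_i$ be the number of $i$-sets in $\P$, and let $w_i$ be the corresponding number for $\W$. Then $w_i+w_{r-i}=\binom ri\ge p_i+p_{r-i}$ for all $i$. Also $p_i\le w_i$ for $i\le r/2$: both vanish for $i\le1$, and otherwise $w_i=\binom{r-1}{i-1}$. As $(n-1)^{r-i}\ge(n-1)^i$ for $i\le r/2$, pairing the terms $i$ and $r-i$ gives
\[
|\F|\le\sum_{i=0}^rp_i(n-1)^{r-i}\le\sum_{i=0}^rw_i(n-1)^{r-i}=|\W|.\qedhere
\]
\end{proof}

\section{The case $t=r-2$}\label{sec:ball}

This section proves Theorem~\ref{thm:ball}. As in~\cite{FN} we start from two members that differ in two coordinates, but we need neither induction nor a separate argument for $r=3$. Write $d(E,E')=r-|E\cap E'|$.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
A ball has $n_1+\dots+n_r-r+1$ members, which gives the lower bound. Let $\F$ be non-trivial $(r-2)$-intersecting, so that all distances in $\F$ are at most $2$. If they were all at most $1$, the members would share $r-1$ vertices. We may therefore assume that $A=T\cup\{a_1,a_2\}$ and $B=T\cup\{b_1,b_2\}$ are members, where $a_\ell,b_\ell$ are distinct vertices of $X_\ell$ for $\ell=1,2$.

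Call a member \emph{inner} if it contains $T$ and \emph{outer} otherwise. Outer members exist by non-triviality. An outer member $E$ must meet both $\{a_1,a_2\}$ and $\{b_1,b_2\}$. So it arises from one of the edges $C=T\cup\{a_1,b_2\}$ and $C'=T\cup\{b_1,a_2\}$ by changing vertices of $T$, and only one is changed because $d(A,E)\le2$. Call that edge the \emph{centre} of $E$. If $E$ has centre $C$ and $I$ is inner, then $d(I,C)=d(I,E)-1\le1$, and likewise for $C'$.

If all outer members have the same centre, then $\F$ lies in the ball around it. Otherwise every inner member lies in $\B(C)\cap\B(C')$, and so is $A$ or $B$. Two outer members with different centres differ in the first two coordinates and hence agree in all others, so each centre has just one outer member. Thus $|\F|=4\le n_1+\dots+n_r-r+1$.
\end{proof}

\end{document}
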